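\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\sharp}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}

\title[Total spaces of hyperelliptic broken Lefschetz fibrations]
{A characterization of the total spaces of hyperelliptic broken Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayano and Sato proved that the total space of a hyperelliptic simplified broken
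Lefschetz fibration of genus $g\geq 3$ is, after blow-ups, a double branched covering
of a rational surface. We determine which of these coverings occur: one component of
the branch surface is arbitrary, and the others are braided. For directed fibrations
the branch surface is unrestricted. We also find all homeomorphism types of simply
connected total spaces. They are those of the smooth indefinite four-manifolds which
are either non-spin or satisfy $2\chi\geq 3|\sigma|$.
\end{abstract}

\maketitle

\section{Introduction}

Broken Lefschetz fibrations, due to Auroux, Donaldson and Katzarkov \cite{ADK}, are
maps from four-manifolds to surfaces with Lefschetz critical points and indefinite
folds. Every closed oriented four-manifold carries a simplified one, with connected
fibers and at most one fold circle \cite{Lek,Wil,BS}. Hayano and Sato \cite{HS} showed
that this is no longer true if the fibration is required to be hyperelliptic. Suppose
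that $M$ has a hyperelliptic simplified broken Lefschetz fibration (HSBLF) of genus at
least $3$, with $s$ separating Lefschetz vanishing cycles. They proved that
$M\cs s\CPb$ is a double branched covering of $S\cs 2s\CPb$, where $S$ is an
$S^2$-bundle over $S^2$, and that the fiber is non-zero in $H_2(M;\mathbb{Q})$. They
offered this as a partial answer to the question of how the total spaces are
restricted. The purpose of this paper is to give a necessary and sufficient condition.

Choose $s$ fibers of $S$ and blow up two points on each of them. We denote the result
by $p:P_s\to S^2$, suppressing $S$ from the notation. Let $C\subset P_s$ be the union
of the proper transforms of the chosen fibers, which are spheres of square $-2$. A
{\it branch surface} is a non-empty closed surface $B\subset P_s\setminus C$, possibly
disconnected or nonorientable, such that $[B]+[C]=0$ in $H_2(P_s;\Z/2)$. In the double
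covering of $P_s$ branched along $B\cup C$, the preimage of $C$ consists of $s$ spheres
of square $-1$. Let $M(B)$ be the manifold obtained by blowing them down. For $s=0$,
this is just the double covering of $S$ branched along $B$. A closed surface is called
{\it braided} if the restriction of $p$ to it is a branched covering whose branch
points are simple and positive (Definition \ref{defn:folded}).

\begin{thm}\label{main1}
Let $M$ be a closed connected oriented smooth four-manifold, and let $s\geq 0$.
\begin{enumerate}[(i)]
\item $M$ admits an HSBLF of genus at least $3$ with $s$ separating Lefschetz vanishing
cycles if and only if $M\cong M(B)$ for a branch surface
$B=B_0\amalg B_1\subset P_s$ in which $B_0$ is connected and $B_1$ is braided or empty.
In this case $M$ admits such a fibration of every sufficiently large genus.

\item $M$ admits a hyperelliptic directed broken Lefschetz fibration with connected
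regular fibers of genus at least $2$ and with $s$ separating Lefschetz vanishing cycles
if and only if $M\cong M(B)$ for some branch surface $B\subset P_s$.

\item The condition on $B_1$ in (i) cannot be omitted. The manifold
$(S^2\times S^2)\cs 2(S^1\times S^3)$ is a double branched covering of $S^2\times S^2$,
but it admits no HSBLF of genus at least $3$.
\end{enumerate}
\end{thm}

The ``only if'' parts of (i) and (ii) are the theorems of Hayano and Sato, with the
position of the branch set recorded. They extend the results of Fuller \cite{Fuller}
and Siebert--Tian \cite{ST} on hyperelliptic Lefschetz fibrations, for which the whole
branch surface is braided. The new content of (i) and (ii) is the converse. A braided
surface is orientable and obeys the adjunction formula, whereas $B_0$ may be
nonorientable and knotted in any way. In particular, {\it every double covering of an
$S^2$-bundle over $S^2$ branched along a connected surface admits an HSBLF}.

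Hayano and Sato deduced from their theorem that definite four-manifolds admit no HSBLF
of genus at least $3$. In \cite{HS2} they proved a signature formula and used it to
identify the homeomorphism types of some examples. In the simply connected case we
find one further obstruction, and we show that there are no others up to homeomorphism.

\begin{thm}\label{main2}
A closed simply connected oriented smooth four-manifold $M$ is homeomorphic to the
total space of an HSBLF of genus at least $3$ if and only if its intersection form is
indefinite and, in case $M$ is spin,
\[
2\chi(M)\geq 3|\sigma(M)|.
\]
\end{thm}

For example, $K3\cs K3$ is excluded, although it is indefinite. The next corollary
shows that the class of total spaces is large in the smooth category as well. We write
$E(n)$ for the simply connected elliptic surface without multiple fibers and with Euler
characteristic $12n$, so that $E(2)=K3$.

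\begin{cor}\label{cor:examples}
The following manifolds admit HSBLFs of every sufficiently large genus.
\begin{enumerate}[(i)]
\item $M\cs k(S^2\times S^2)$, where $M$ is any closed simply connected oriented smooth
four-manifold and $k$ is sufficiently large.
\item The Fintushel--Stern manifold $E(2)_J$, where $J$ is any strongly invertible
knot. These include infinitely many homotopy $K3$ surfaces with no symplectic
structure.
\end{enumerate}
\end{cor}

Theorem \ref{main1} rests on a braiding theorem for surfaces, Theorem
\ref{thm:braiding}. It says that any connected surface in $P_s\setminus C$ can be
isotoped so that its projection has only positive branch points and one embedded fold
circle. The closest earlier result is due to Hughes \cite{Hu1}, who extended the work
of Rudolph \cite{Rud} by isotoping any oriented surface in $D^2\times D^2$ to a
``braided surface with caps''. In \cite{Hu2} he used this, following Loi and
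Piergallini \cite{LP}, to construct broken Lefschetz fibrations from branched
coverings. His surfaces may have many fold circles, and he removes negative branch
points at the cost of further folds. We need to treat nonorientable surfaces and to end
with a single fold circle. Our theorem is also an analogue for surfaces of the
simplification theorems for maps of four-manifolds in \cite{Wil,BS}. Those theorems do
not keep track of an involution, so we cannot apply them here, but some of our moves
are modeled on known moves for such maps. We point these out as they occur.

Section \ref{section:preliminaries} recalls the definitions and relates hyperelliptic
fibrations to branch surfaces with folds. The braiding theorem is proved in Section
\ref{section:braiding}, and Theorem \ref{main1} in Section \ref{section:main1}. Section
\ref{section:main2} contains the proofs of Theorem \ref{main2} and Corollary
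\ref{cor:examples}.

\section{Preliminaries}\label{section:preliminaries}

Diffeomorphisms and homeomorphisms between oriented four-manifolds preserve the
orientation unless we say otherwise.

\subsection{Hyperelliptic broken Lefschetz fibrations}

A {\it broken Lefschetz fibration} (BLF) $f:M\to S^2$ is a smooth map whose
singularities are of two kinds: Lefschetz points $(z_1,z_2)\mapsto z_1z_2$, in
orientation preserving coordinates, and indefinite folds
$(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)$. All our BLFs have connected fibers. Such
a BLF is {\it directed} if $f$ is injective on its singular set, the fold circles are
mapped to parallel circles, the genus of the fiber drops at each of them on the way
from a top disk to a bottom disk, and all Lefschetz points lie over the top disk. It is
{\it simplified} if, in addition, there is at most one fold circle. Its {\it genus} is
that of a regular fiber over the top disk.

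Let $\iota$ be the hyperelliptic involution of $\Sigma_g$ and let $C(\iota)$ be its
centralizer in $\Diff_+\Sigma_g$. Following \cite{HS}, a directed BLF is
{\it hyperelliptic} if a top fiber can be identified with $\Sigma_g$ so that two
conditions hold. First, the monodromies over the top disk are represented by elements
of $C(\iota)$. Second, along a path to the bottom disk, the vanishing cycle of each fold
is invariant up to isotopy under the involution which $\iota$ induces on the fiber
containing it. Null-homotopic Lefschetz vanishing cycles are allowed, and count as
separating (but see Remark \ref{rem:minimal}).

We use the following facts, valid for $g\geq 2$.
\begin{enumerate}[(F1)]
\item The map $\pi_0C(\iota)\to\pi_0\Diff_+\Sigma_g$ is injective \cite{BH}.
\item Let $d$ be an essential $\iota$-invariant simple closed curve. An element of
$C(\iota)$ which preserves the isotopy class of $d$ is isotopic within $C(\iota)$ to
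one which preserves $d$ \cite[Lemma 3.1]{HS}.
\item The identity component of $\Diff_+\Sigma_g$ is contractible \cite{EE}. As a
result, the attaching map of the round $2$-handle of a fold is determined up to isotopy
by its vanishing cycle, and there is only one way to cap off a trivial
$\Sigma_g$-bundle over the circle with $D^2\times\Sigma_g$ (see \cite[Section 2.4]{HS}).
\end{enumerate}

\subsection{Folded surfaces}\label{subsec:folded}

Let $X$ be an oriented four-manifold. Let $p:X\to S^2$ be a surjective submersion which
is a fiber bundle with closed connected fibers away from finitely many {\it special
values}. Our main example is $X=P_s\setminus C$, which has $s$ special values. We orient
the fibers so that the orientation of $X$ is the product of those of base and fiber.

\begin{defn}\label{defn:folded}
A point of a surface $B\subset X$ is a {\it positive branch point} if
$B=\{z=w^2\}$ in local complex coordinates $(z,w)$ which are compatible with the
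orientations and satisfy $p(z,w)=z$. A closed surface $B$ is {\it folded} if each
singular point of $p|_B$ is a positive branch point or a Whitney fold. It is
{\it braided} if it is folded and has no fold points.
\end{defn}

The fold points of a folded surface form a closed one-manifold $\Gamma$. Near each of
its circles, $p$ factors through an immersed annulus with coordinates $(u,v)$. By the
Morse lemma with parameters there are fiber coordinates $(x,y)$, defined up to a
simultaneous change of sign, in which
\begin{equation}\label{eq:fold}
B=\{v=-x^2,\ y=0\}.
\end{equation}
We call $v>0$ the {\it lower side} of the fold. We say that $B$ is {\it directed} if $p$
embeds $\Gamma$ as a union of parallel circles, all lower sides point toward the same
bottom disk, and all branch values and special values lie in the open top disk.

\subsection{Fibrations and their branch surfaces}

\begin{prop}\label{prop:up}
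Let $B\subset P_s\setminus C$ be a directed folded branch surface with $r$ fold circles
and with $m\geq 6$ sheets over the bottom disk. Then $M(B)$ admits a hyperelliptic
directed BLF with $r$ fold circles and $s$ separating Lefschetz vanishing cycles, whose
bottom fiber has genus $m/2-1$.
\end{prop}

\begin{proof}
Replace $z=w^2$ by $z=w^2+\varepsilon\beta(w)$ near the branch points, where $\beta$ is
a bump function and $\varepsilon$ is small. In this way we make the branch values
distinct from each other and from the special values. Let $f:M(B)\to S^2$ be the map
induced by $p$. In forming the covering, we use $z-w^2$ and $v+x^2+\sqrt{-1}y$ as the
coordinate normal to $B$ near the branch points and the folds, respectively. Let
$\zeta=\zeta_1+\sqrt{-1}\zeta_2$ be its square root. Then $f$ and the covering
involution have the following forms:
\begin{enumerate}[(a)]
\item over a branch point, $f=\zeta^2+w^2$ and $\zeta\mapsto-\zeta$;
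\item over a fold, $f=(u,\zeta_1^2-\zeta_2^2-x^2)$ and $\zeta\mapsto-\zeta$;
\item at a blown down sphere, $f=z_1z_2$ and $(z_1,z_2)\mapsto(-z_1,-z_2)$.
\end{enumerate}
To see (c), note that the construction is holomorphic near $C$. The preimages of the two
exceptional curves in a special fiber have multiplicity one, and they become transverse
branches after blowing down. At all other points $f$ is a submersion.

A regular fiber is a double covering of the sphere, branched at $m$ points over the
bottom disk and at two more points after each fold. Hence $f$ is a directed BLF with
the stated genera. The vanishing cycles of types (a) and (b) cover arcs between two
branch points of a fiber, so they are invariant and non-separating. Those of type (c)
are separating. Parallel transport can be chosen to commute with the involution, so $f$
is hyperelliptic.
\end{proof}

The next proposition is due to Hayano and Sato. We go through their construction
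\cite[Section 4]{HS} because we need the position of the branch set.

\begin{prop}\label{prop:down}
Let $f:M\to S^2$ be a hyperelliptic directed BLF whose regular fibers have genus at
least $2$. Suppose that it has $r$ fold circles and $s$ separating Lefschetz vanishing
cycles. Then $M\cong M(B)$ for a folded branch surface $B\subset P_s\setminus C$ with
$r$ fold circles.
\end{prop}

\begin{proof}
We rebuild $f$ from the top, together with a fiberwise hyperelliptic involution which
has the forms (a), (b), (c) at the singular points. Each Lefschetz vanishing cycle is
isotopic to an $\iota$-invariant curve, since its Dehn twist commutes with the class of
$\iota$. Starting from $D^2\times\Sigma_g$, attach the model (a) or (c) along each of
these curves, according as it is non-separating or separating. This gives a Lefschetz
fibration with an involution. It has the same vanishing cycles as the top part of $f$,
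so it is isomorphic to that part.

Suppose that the construction has reached a circle just above a fold. The boundary is
the mapping torus of an element of $C(\iota)$. The vanishing cycle of the fold is
preserved up to isotopy by this element and by $\iota$. By (F2), it is the fiber of an
invariant circle subbundle of the boundary, and we attach the model (b) fiberwise along
this subbundle. By (F3), the result agrees with $f$. After the last fold the monodromy
is isotopic to the identity, and by (F1) it is so within $C(\iota)$. We therefore cap
off with a product carrying the involution $\mathrm{id}\times\iota$. By (F3), the closed
manifold we obtain is $M$.

Now blow up the $s$ points of type (c) and divide by the involution. Near an
exceptional sphere, the quotient has the chart $(z_1^2,z_2/z_1)$ and the symmetric one,
and in each chart the induced map to $S^2$ is the product of the coordinates. Elsewhere
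the induced map is a submersion. It is thus a Lefschetz fibration of genus $0$ whose
singular fibers are chains of three spheres, and the middle spheres are the images of
the exceptional spheres. Blowing down the end spheres gives an $S^2$-bundle, so this
fibration is $P_s\to S^2$. By (a) and (b), the rest of the branch set is a folded
surface with $r$ fold circles.
\end{proof}

\section{Braiding a surface with one fold circle}\label{section:braiding}

In this section, $p:X\to S^2$ is as in Subsection \ref{subsec:folded}. We prove the
following theorem.

\begin{thm}\label{thm:braiding}
Let $B=B_0\amalg B_1\subset X$ be a closed surface. Suppose that $B_1$ is braided or
empty, and that $B_0$ has $r\geq 1$ components. Then $B_0$ can be isotoped in
$X\setminus B_1$ so that $B$ becomes a directed folded surface with exactly one fold
circle on each component of $B_0$. There is an integer $m_0$ such that the number of
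sheets over the bottom disk can be made equal to $m_0+2rj$ for any $j\geq 0$.
\end{thm}

We first arrange by local changes that each component of $B_0$ has one fold circle,
whose image is only immersed. We then push the fold circles along embedded annuli until
their images are embedded. None of the isotopies below moves $B_1$.

\subsection{Local changes of the projection}

\begin{lem}\label{lem:graph}
Let $\alpha\subset B$ be a point or an embedded arc. Suppose that it contains finitely
many singular points of $p|_B$, all of rank one, and orient $B$ near $\alpha$. Then
$\alpha$ has a compact neighborhood $U\subset B$ with the following property. If
$\phi:B\to S^2$ is smooth, equals $p$ outside $U$ and is sufficiently $C^0$-close to
$p|_B$, then $\phi=p\circ j$ for an embedding $j$ which is isotopic to the inclusion by
an isotopy supported near $U$. Moreover, $j$ takes the orientation preserving simple
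branch points of $\phi$ in $U$ to positive branch points.
\end{lem}

\begin{proof}
We look for a bundle projection $TX|_\alpha\to TB|_\alpha$ which restricts to an
orientation preserving isomorphism on $\ker dp$. At a point of rank one, the restriction
to $\ker dp$ is prescribed only on a line, so such a projection exists there, and hence
nearby. At a regular point the restriction to $\ker dp$ is arbitrary, so the admissible
choices form a connected set. The local choices can therefore be joined along $\alpha$.

Let $q$ be the projection of a tubular neighborhood of $B$ with this derivative along
$\alpha$. Near $\alpha$, the map $(p,q)$ is an orientation preserving open embedding
into $S^2\times B$, and it takes $B$ to the graph of $p|_B$. Let $U$ be a compact
neighborhood of $\alpha$ inside the domain of this embedding. If $\phi$ is $C^0$-close
to $p|_B$, then the graphs of the maps in the geodesic homotopy from $p|_B$ to $\phi$
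stay in the image of the embedding. They give the isotopy. Where $\phi(w)=w^2$ in
oriented coordinates, the graph is $\{z=w^2\}$.
\end{proof}

\begin{prop}\label{prop:connected}
After an isotopy of $B_0$, the surface $B$ is folded and has exactly one fold circle on
each component of $B_0$.
\end{prop}

\begin{proof}
Isotope a small disk in each component of $B_0$ to the form \eqref{eq:fold}. Since $p$
is a submersion, a small perturbation then makes $p|_{B_0}$ generic. Its singular set
consists of circles of folds and cusps, and there is at least one circle on each
component.

\smallskip\noindent
{\bf Step 1}: We join the circles by band surgery, as in the work of Levine \cite{Lev}
and Eliashberg \cite{El}. Suppose that a component contains more than one circle.
Choose an arc $\alpha$ which joins fold points on two different circles, is transverse
to these circles, and has no other singular points. We may assume that
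$p\circ\alpha$ is an immersion. Near $\alpha$, the map $p|_B$ factors through an
immersed rectangle, and there are coordinates $(u,x)$ on $B$ in which
\[
p(u,x)=(u,h(u,x)),\qquad \alpha=[0,1]\times\{0\}.
\]
The singular set is $\{h_x=0\}$. We have $h_{xx}\neq0$ at the ends of $\alpha$, and we
may assume that $h_x>0$ on its interior.

Fix a function $\rho\geq 0$ with compact support in $\{h_x>0\}\setminus\alpha$ such that
$\int\rho\,dx=1$ for all $u$ near $[0,1]$. This is possible near $u=0$ and $u=1$ because
$h_{xx}\neq0$ there. Choose functions $k_\varepsilon$, bounded independently of
$\varepsilon$ and equal to $h_x$ outside the $\varepsilon$-neighborhood of $\alpha$,
such that $0$ is a regular value of $k_\varepsilon$ and its zero set is the band sum of
the two circles along $\alpha$. Put $\mu(u)=\int(h_x-k_\varepsilon)\,dx$, which is
$O(\varepsilon)$. There is a function $\tilde h$, equal to $h$ outside a compact set,
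with
\[
\tilde h_x=k_\varepsilon+\mu\rho,\qquad \tilde h-h=O(\varepsilon).
\]
For small $\varepsilon$ we have $\tilde h_x>0$ on the support of $\rho$, so the singular
set of $(u,\tilde h)$ is the band sum. Lemma \ref{lem:graph} realizes this map by an
isotopy. A small perturbation makes it generic without changing the number of circles.
Repeating this, we reach one circle on each component.

\smallskip\noindent
{\bf Step 2}: We replace each cusp by a positive branch point. This is the counterpart
of Lekili's unsink move \cite{Lek}. Take a small disk $U_0\subset B$ around a cusp, on
which $p$ is Whitney's model of a map onto a disk $\Delta$. Let $W\subset\Delta$ be the
closed wedge bounded by the fold image. The boundary of $U_0$ runs once around
$\partial\Delta$, with a zigzag over $W\cap\partial\Delta$. Orient $B$ near the cusp so
that $p$ preserves the orientation over $\Delta\setminus W$.

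Round off the tip of $W$ to obtain a half-disk $W'\subset W$. Choose an arc in $W'$ from
an interior point to $\partial\Delta$ which misses the rounded side. Cut a copy of
$\Delta$ and a copy of $W'$ along this arc and glue them crosswise. Then attach a second
copy of $W'$ along the rounded side, forming a fold. The result is a disk with a map to
$\Delta$ which has one fold arc and one simple branch point. Near its boundary, this
map is isomorphic to $p|_{U_0}$. Extend the isomorphism to a diffeomorphism of the new
disk with $U_0$. We obtain a map $\phi$ which equals $p$ outside $U_0$ and preserves the
orientation near its branch point. It is $C^0$-close to $p|_B$ if $\Delta$ is small.
Lemma \ref{lem:graph} realizes $\phi$ with a positive branch point, and the number of
singular circles is unchanged.
\end{proof}

\subsection{Membranes}

Let $B$ be a folded surface with fold locus $\Gamma\neq\emptyset$. A {\it membrane} is
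an embedded surface $R\cong\Gamma\times[0,1]$ in $X$ with the following properties:
\begin{itemize}
\item $R\cap B=\Gamma\times\{0\}=\Gamma$;
\item near $\Gamma$, we have $R=\{v\geq0,\ x=y=0\}$ in the coordinates of
\eqref{eq:fold};
\item the only singular points of $p|_R$ are positive branch points in $\Int R$.
\end{itemize}
We call $\Gamma'=\Gamma\times\{1\}$ the {\it outer boundary} of $R$.

\begin{lem}\label{lem:push}
Let $R$ be a membrane. An isotopy supported in an arbitrarily small neighborhood of $R$
takes $B$ to a folded surface whose fold locus is $\Gamma'$, with the lower side
pointing away from $R$. The new surface keeps the branch points of $B$ and has two more
near each branch point of $R$. Away from $p(\partial R)$, the number of sheets increases
by twice the number of sheets of $R$.
\end{lem}

\begin{proof}
Extend $R$ slightly beyond its boundary. Let $t$ be the coordinate of the interval
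factor, with $t=v$ near $\Gamma$. Along $\Gamma$, the $x$-direction is a line subbundle
of the normal bundle of $R$. Extend it over $R$ so that at each branch point it is the
real $z$-direction of the local model. Thicken $R$ in this direction to a
three-manifold $Y$, with a fiber coordinate $x$ defined up to sign. We can arrange that
\begin{itemize}
\item near $\Gamma$, we have $Y=\{y=0\}$ and $x$ is the coordinate of \eqref{eq:fold};
\item near $\Gamma'$, the $x$-intervals lie in fibers of $p$;
\item near a branch point, the level surfaces of $x$ are $\{z=w^2+x\}$.
\end{itemize}
If $Y$ is thin, then $B\cap Y=\{t=-x^2\}$.

In the $(t,x)$-plane, pull out the tip of this parabola to a thin finger which is
symmetric under $x\mapsto-x$. The finger follows the lines $x=\pm\varepsilon$ from
$t=0$ until $t$ is close to $1$, and it closes up in a parabola with tip $(1,0)$. We
take this tip to be the only critical point of $t$ on the new curve. Doing this over
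every point of $\Gamma$ gives an isotopy of $B$. For $t$ near $0$ or $1$, the map $p$
does not depend on $x$, so the only singular points there are the folds along
$\Gamma'$. In between, the sheets $x=\pm\varepsilon$ are $C^1$-close to $R$, and they
are $\{z=w^2\pm\varepsilon\}$ near its branch points. Thus they have no other singular
points when $\varepsilon$ is small.
\end{proof}

We will construct membranes by first constructing their projections. Let
$A=\Gamma\times[0,1]$. Let $\psi:A\to S^2$ be a map which is $(u,v)$, $v\geq0$, near
$\Gamma=\Gamma\times\{0\}$, and which is a local diffeomorphism apart from finitely many
simple branch points in $\Int A$. Let $G\subset S^2$ be a connected finite graph which
contains $p(\Gamma)$ as a subgraph. Suppose that the special values and the branch
values of $B$ and $\psi$ are vertices of $G$. Let $K\subset\Gamma\times[0,1)$ be a finite
cell complex containing $\Gamma$, each open cell of which is mapped homeomorphically by
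$\psi$ onto a vertex, an open edge or an open face of $G$. We call an edge of $K$
{\it free} if it does not lie over $p(\Gamma)$ and has a $2$-cell of $K$ on exactly one
of its two sides.

\begin{lem}\label{lem:lift}
Suppose that every $2$-cell of $K$ has a free edge. Then, on a neighborhood of $K$, the
map $\psi$ lifts to an embedding into $X$ which has the three properties of a membrane.
\end{lem}

\begin{proof}
Consider lifts defined near a subcomplex $K'\supset\Gamma$ which are given by $x=y=0$
near $\Gamma$, and by $w\mapsto(w^2,w)$ in oriented coordinates near the branch points.
These lifts are immersions. Call such a lift {\it good} if it is injective on $K'$ and
maps $K'\setminus\Gamma$ into $X\setminus B$. A good lift embeds a neighborhood of $K'$,
and the image of a small such neighborhood meets $B$ only in $\Gamma$. So it suffices
to find a good lift for $K$.

Send the vertices outside $\Gamma$ to distinct points of $X\setminus B$ in the
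appropriate fibers, and lift $\psi$ near them by local sections or by the above model.
Over an open edge of $G$, the manifold $X$ is the product of an interval and a
connected surface, and $B$ is a finite union of arcs. Hence we can join the local lifts
along the edges of $K$. General position in this three-manifold makes the lifted edges
disjoint from one another and from $B$. This gives a good lift for the $1$-skeleton.

We add the $2$-cells one at a time. Let $c$ be the next open $2$-cell, let $e$ be an
open subarc of one of its free edges, and put $c'=c\cup e$. Discard the part of the
lift near $e$; no other $2$-cell is attached there. The set $\psi(c')$ contains no
special value, branch value or fold value. Therefore $B$, together with the closures of
the $2$-cells already lifted over the face $\psi(c)$, defines finitely many disjoint
sections of the pullback of $X$ to $c'$. The complement of these sections is a fiber
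bundle over $c'$. The lift is a section of this bundle over a collar of
$\partial c\setminus e$. Since $c'$ deformation retracts to this collar, the section
extends smoothly over $c'$. The only intersections which can remain are between the
lift of $e$ and the lifts of other edges over $\psi(e)$. A small perturbation near $e$
removes them, by general position as before. The new lift is good.
\end{proof}

\subsection{Simplifying the image of the fold}

We say that a folded surface is {\it level} if there is a closed disk $D\subset S^2$
such that $p|_\Gamma$ is a covering of $\partial D$, the lower side is outside $D$, and
all branch values and special values lie in $\Int D$. The {\it degree} of a fold circle
is then its degree over $\partial D$.

\begin{lem}\label{lem:level}
A folded surface with $\Gamma\neq\emptyset$ can be made level by a small perturbation
near $\Gamma$ followed by a push along a membrane.
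\end{lem}

\begin{proof}
Perturb $B$ so that $p(\Gamma)$ has only transverse double points and misses the branch
values and special values. Choose an embedded arc $\tau\subset S^2$ which passes through
all these values and meets every component of $S^2\setminus p(\Gamma)$. We take $\tau$
transverse to $p(\Gamma)$, disjoint from its double points, and with endpoints off
$p(\Gamma)$. Choose a coordinate on $S^2$ in which $\tau=[-1,1]\subset\mathbb{C}$.

\smallskip\noindent
{\bf Step 1}: We construct annuli whose outer boundaries lie over $\tau$. Every simple
closed curve in $p(\Gamma)$ meets $\tau$, because each of its sides contains a component
of $S^2\setminus p(\Gamma)$. Hence $p^{-1}(\tau)$ cuts $\Gamma$ into arcs, and each of
them projects to an embedded chord in the closed disk obtained by cutting $S^2$ open
along $\tau$. For each arc $c$, take a copy $H_c$ of the half-disk on the lower side of
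its chord.

At a point of $\Gamma$ over $\tau$, two ends of arcs meet. Near this point the
corresponding half-disks lie on opposite banks of $\tau$. Both contain a short segment
of $\tau$ which starts at the crossing point and runs to the lower side. Glue them along
this segment. We choose the segments so short that they are disjoint from one another,
from the other crossing points and from $\pm1$. The result $A_0$ consists of one annulus
for each circle of $\Gamma$, and it comes with a map to $S^2$. Its outer boundary is
mapped into $\tau$. The outer boundary moves monotonically along $\tau$, except that it
turns back at the far ends of the glued segments and at its points over $\pm1$. At each
of these {\it turning points}, the interior angle of $A_0$ is $2\pi$.

\smallskip\noindent
{\bf Step 2}: We thicken the outer boundary. Let $N_\varepsilon$ be filled ellipses with
foci $\pm1$ which shrink to $\tau$ as $\varepsilon\to0$. The turning points divide the
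outer boundary of $A_0$ into arcs, which we call runs. Along a run, $A_0$ lies on one
side of the real axis. Take a copy of the half of $N_\varepsilon$ on the other side.
The image of the run divides the diameter of this half-disk into three segments. Glue
the middle segment to the run. Two consecutive runs leave their common turning point in
the same direction, and they receive opposite halves of $N_\varepsilon$. Glue these two
halves to each other along the segment of the diameter which lies beyond the turning
point.

We have attached a collar to $A_0$, so the result $A_\varepsilon$ is again a union of
annuli. The total angle at each turning point is now $2\pi+\pi+\pi$. Hence the map
$\psi:A_\varepsilon\to S^2$ has a simple branch point at each turning point and is a
local diffeomorphism elsewhere. The outer boundary of $A_\varepsilon$ covers
$\partial N_\varepsilon$, and its collar is mapped into $N_\varepsilon$. The degree of
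each outer circle is half the number of turning points in its annulus.

\smallskip\noindent
{\bf Step 3}: We lift $\psi$. The surfaces $A_\varepsilon$ are nested, and their
intersection $K$ is the union of $A_0$ and some segments over $\tau$. Let
$G=p(\Gamma)\cup\tau$, suitably subdivided. This graph is connected. Each $2$-cell of
$K$ lies in some $H_c$, over a face of $G$. By the choice of $\tau$, this face is
adjacent to a component of $\tau\setminus p(\Gamma)$. The glued segments do not fill
this component. So the $2$-cell has an edge in the outer boundary of $A_0$, and this
edge is free. By Lemma \ref{lem:lift}, the surface $A_\varepsilon$ lifts to a membrane
for small $\varepsilon$. Pushing along it by Lemma \ref{lem:push} makes $B$ level with
$D=N_\varepsilon$, since all branch values and special values then lie on or
arbitrarily near $\tau$.
\end{proof}

\begin{lem}\label{lem:degree}
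Suppose that $B$ is level and that a fold circle $\gamma$ has degree $k\geq2$. Then a
push along a membrane gives a level surface in which $\gamma$ has degree $k-1$ and the
other fold circles keep their degrees.
\end{lem}

\begin{proof}
Choose a coordinate in which $D$ is the unit disk, and put $\tau=[1,2]$ and
$Q=S^2\setminus\Int D$. Let $N_\varepsilon$ be smooth disk neighborhoods of
$D\cup\tau$ which shrink to it. Then $L_\varepsilon=N_\varepsilon\setminus\Int D$ is an
annulus. To each fold circle other than $\gamma$, attach the connected covering of
$L_\varepsilon$ of the same degree.

For $\gamma$, take the connected $(k-1)$-fold covering of $L_\varepsilon$ and a copy of
$Q$. Cut the former along one lift of $\tau$, cut the latter along $\tau$, and glue
them crosswise. The resulting connected surface has Euler characteristic $0$ and two
boundary circles, so it is an annulus. It has one simple branch point, over $2$. One
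boundary circle covers $\partial D$ with degree $k$, and we identify it with $\gamma$.
The other covers $\partial N_\varepsilon$ with degree $k-1$.

Let $A_\varepsilon$ be the union of all these annuli. The intersection $K$ of the
$A_\varepsilon$ consists of $\Gamma$, the lifts of $\tau$, and a single $2$-cell, which
is $Q$ cut along $\tau$. Either bank of the cut is a free edge. Let $G$ be the union of
$\partial D$, $\tau$, and arcs in $D$ which join the branch values and special values
to $\partial D$. Lemmas \ref{lem:lift} and \ref{lem:push} now give a surface which is
level with respect to $N_\varepsilon$ and has the stated degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braiding}]
A push along a membrane does not change the number of fold circles on any component of
$B$. By Proposition \ref{prop:connected} and Lemmas \ref{lem:level} and
\ref{lem:degree}, we can therefore make $B$ level, with one fold circle of degree $1$ on
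each component of $B_0$. Push these circles along thin collars of different widths.
Their images become disjoint, and $B$ becomes directed. Let $m_0$ be the number of
sheets over the bottom disk.

To increase this number, apply the construction of Lemma \ref{lem:level} to the
directed surface, with an arc $\tau$ which crosses each fold image once. Each annulus
then has two turning points, namely the far end of its glued segment and the point over
the bottom end of $\tau$. So the new fold circles again have degree $1$. The membrane
has $r$ sheets over the part of the old bottom disk outside $N_\varepsilon$. Hence the
new surface has $m_0+2r$ sheets outside $N_\varepsilon$. We separate the fold images as
before and repeat. (For $r=1$, this is the counterpart of the flip and slip move of
\cite{Ba}.)
\end{proof}

\section{Hyperelliptic fibrations on double branched coverings}\label{section:main1}

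\begin{proof}[Proof of (i) and (ii) in Theorem \ref{main1}]
The ``only if'' part of (ii) is Proposition \ref{prop:down}. For an HSBLF, the surface
given by that proposition has at most one fold circle, so all its components but at
most one are braided. This proves the ``only if'' part of (i).

For the converse, note that $M(B)$ depends only on the isotopy class of $B$ in
$P_s\setminus C$. In case (i), apply Theorem \ref{thm:braiding} with $r=1$. The number
$m$ of sheets over the bottom disk is even, because $[B]+[C]=0$ modulo $2$. It can
therefore be any sufficiently large even number. Proposition \ref{prop:up} gives an
HSBLF of genus $m/2$. In case (ii), apply Theorem \ref{thm:braiding} with $B_0=B$ and
$m\geq6$, and use Proposition \ref{prop:up} again.
\end{proof}

\begin{rem}\label{rem:minimal}
The fibrations can be taken relatively minimal. Before starting, use finger moves to
make $B_0$ meet each exceptional curve of $P_s$ transversely in at least three points.
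All later isotopies can be chosen to keep these intersections. Both components of each
reducible fiber then have positive genus.
\end{rem}

For the remaining proofs, it is convenient to use the same coordinates on $H_2(S;\Z)$
for both bundles. For $S^2\times S^2$, we write a class as $(a,b)$ in the usual basis.
For $\CP\cs\CPb$, with standard basis $h,e$, we write $kh-le$ as
$(a,b)=(k-l,(k+l)/2)$. In both cases the fiber class is $(0,1)$, and
\[
(a,b)\cdot(a',b')=ab'+a'b.
\]
The adjunction formula assigns the genus $(a-1)(b-1)$ to the class $(a,b)$. A class has
integer coordinates if and only if its square is even.

\begin{proof}[Proof of (iii) in Theorem \ref{main1}]
Put $M=(S^2\times S^2)\cs2(S^1\times S^3)$. This is the double covering of
$S^2\times S^2$ branched along two parallel sections and a trivial two-component link
of spheres in a small ball.

Suppose that $M$ has an HSBLF of genus at least $3$. A component of a reducible fiber
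has square $-1$ and $M$ is spin, so $s=0$. By (i), there is a double covering
$\pi:M\to S$ with a branch surface $B$ which has at most one non-braided component.
Since $0=\chi(M)=8-\chi(B)$, the surface $B$ has at least four components. Let
$Z_1,Z_2,Z_3$ be braided components, oriented by $p$.

Their classes are pairwise orthogonal and have positive first coordinate. If one of them
had non-zero square, the other two would be non-zero orthogonal classes in a line on
which the form is definite, which is impossible. So $[Z_i]=(a_i,0)$. A braided surface
is pseudoholomorphic for an almost complex structure which makes $p$ holomorphic, so it
satisfies the adjunction formula. The genus of $Z_i$ is therefore $1-a_i$, and
$a_i=1$. Thus the $Z_i$ are homologous sections.

For $i\neq j$, the surface $Z_i\cup Z_j$ is null-homologous modulo $2$. Hence there is a
homomorphism $\pi_1(S\setminus B)\to\Z/2$ which is non-zero on the meridians of $Z_i$
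and $Z_j$ and zero on all other meridians. Its pullback vanishes on the meridians of
$\pi^{-1}(B)$, so it defines a class $\lambda_{ij}\in H^1(M;\Z/2)$. Let $F$ be the
preimage of a fiber of $S$ transverse to $B$. On $F$, the class $\lambda_{ij}$ is dual
to the circle which covers an arc between the points of $Z_i$ and $Z_j$ in that fiber.
The circles for $\lambda_{12}$ and $\lambda_{23}$ can be taken to cross exactly once.
Hence $\lambda_{12}\cup\lambda_{23}\neq0$. But the cup product of any two classes in
$H^1(M;\Z/2)$ vanishes, a contradiction.
\end{proof}

\section{Simply connected total spaces}\label{section:main2}

We use the following theorem of Ruberman \cite{Rub}, stated in the coordinates of
Section \ref{section:main1}. Suppose that $a,b>0$ and, if $S=\CP\cs\CPb$, that
$k>l\geq0$. Then every connected oriented surface smoothly embedded in $S$ in the class
$(a,b)$ has genus at least $(a-1)(b-1)$. Any class of positive square satisfies these
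conditions after changing the signs of the basis elements.

\begin{prop}\label{prop:spin}
Let $\pi:M\to S$ be a double covering branched along a non-empty surface $B$. If $M$ is
spin and $H_1(M;\Z/2)=0$, then $2\chi(M)\geq3|\sigma(M)|$.
\end{prop}

\begin{proof}
The surface $B$ is orientable \cite{Ed}. Indeed, the covering involution lifts to the
unique spin structure. At a fixed point the lift acts as $e_3e_4$ for an orthonormal
basis $e_3,e_4$ of the normal plane, and this orients the normal plane. Orient $B$ and
write $[B]=2L$. The standard formulas for double coverings (see \cite[Chapter 7]{GS})
give
\[
\chi(M)=8-\chi(B),\qquad \sigma(M)=-\tfrac12[B]^2=-2L^2,\qquad
w_2(M)=\pi^*(w_2(S)+L).
\]
There is nothing to prove if $\sigma(M)=0$. Since $S$ has an orientation reversing
diffeomorphism, we may assume that $[B]^2>0$.

If $B$ is disconnected, no component is null-homologous modulo $2$. Otherwise, counting
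the meridians of that component would give a non-zero class in $H^1(M;\Z/2)$, as in the
preceding proof. The classes of the components are pairwise orthogonal, and one of
them, $\xi=(a,b)$, has positive square. Its orthogonal complement is a negative definite
line, so $B$ has at most two components. We change signs so that Ruberman's bound
applies to $\xi$.

\smallskip\noindent
{\bf Case 1}: $B$ is connected. Then $|\sigma(M)|=ab$ and
$\chi(M)\geq6+2(a-1)(b-1)$, so
\[
2\chi(M)-3|\sigma(M)|\geq(a-4)(b-4).
\]
The transfer sequence, with coefficients in $\Z/2$, contains
\[
0=H^1(S,B)\longrightarrow H^2(S)\xrightarrow{\ \pi^*\ }H^2(M).
\]
Hence $L$ is characteristic. If $S=S^2\times S^2$, then $a$ and $b$ are positive
multiples of $4$. If $S=\CP\cs\CPb$, then $k\equiv l\equiv2\pmod 4$ and $k>l\geq0$, so
$l\geq2$ and $k\geq l+4$. In both cases $a,b\geq4$, and the inequality follows.

\smallskip\noindent
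{\bf Case 2}: $B$ has a second component, in the class $\eta=(a',b')\neq0$. From
$\xi\cdot\eta=0$ and $\xi^2+\eta^2>0$ we obtain
\[
a'b'<0,\qquad 0<\frac{|a'|}{a}=\frac{|b'|}{b}<1.
\]
The numbers $\xi^2=2\,\xi\cdot L$ and $\eta^2=2\,\eta\cdot L$ are even, and $L^2$ is
even by Rokhlin's theorem. So $\xi$, $\eta$ and $L$ have integer coordinates. It follows
that $a\equiv a'$ and $b\equiv b'$ modulo $2$, and hence $a,b\geq3$. The second
component has Euler characteristic at most $2$, so $\chi(M)\geq4+2(a-1)(b-1)$. Since
$|\sigma(M)|=ab-|a'b'|$, we get
\[
2\chi(M)-3|\sigma(M)|\geq(a-4)(b-4)-4+3|a'b'|.
\]
If $a=3$, then $|a'|=1$ and $|b'|=b/3$, and the right side is $0$. The case $b=3$ is
symmetric. If $\min(a,b)=4$, then $|a'b'|\geq2$, and the right side is positive. If
$a,b\geq5$, the right side is at least $1-4+3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The conditions are invariant under homeomorphism. Suppose that $M$ is simply connected
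and has an HSBLF of genus at least $3$. Its fiber has square zero and is non-zero in
rational homology \cite[Theorem 1.1]{HS}, so $M$ is indefinite. If $M$ is spin, then
$s=0$, and Proposition \ref{prop:spin} gives the inequality.

Conversely, suppose that $M$ satisfies the conditions. By Rokhlin's theorem, the
classification of indefinite forms and Freedman's theorem \cite{Fr}, it is homeomorphic
to one of the following manifolds, with one of its orientations:
\begin{equation}\label{eq:list}
\begin{aligned}
&a\CP\cs b\CPb&&(a,b\geq1),\\
&k(S^2\times S^2)&&(k\geq1),\\
&E(2n)\cs k(S^2\times S^2)&&(n\geq1,\ k\geq0).
\end{aligned}
\end{equation}
Here we use that $\chi(E(2n))=24n$ and $\sigma(E(2n))=-16n$. We show that each of these
manifolds satisfies the condition of Theorem \ref{main1} (i) with $s=0$.

The Hirzebruch surface $\mathbb{F}_j$ is the double covering of $\mathbb{F}_{2j}$
branched along two disjoint holomorphic sections. Take one section as $B_1$ and the
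other as $B_0$. For $j=0,1$, this gives $S^2\times S^2$ and $\CP\cs\CPb$. The surface
$E(2n)$ is the double covering of $S^2\times S^2$ branched along a smooth connected
curve of bidegree $(4,4n)$ \cite[Chapter 7]{GS}. Take this curve as $B_0$, with $B_1$
empty. Its image under an orientation reversing diffeomorphism of $S^2\times S^2$ is
also connected, and it gives $E(2n)$ with the opposite orientation. Finally, the double
coverings of $S^4$ branched along the unknotted torus and the two standard projective
planes are $S^2\times S^2$, $\CP$ and $\CPb$. Taking the connected sum of $B_0$ with
these surfaces keeps $B_0$ connected and adds the corresponding summands to $M(B)$.
This produces all the manifolds in \eqref{eq:list}, with both orientations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(i) For large $k$, the manifold $M\cs k(S^2\times S^2)$ has the intersection form of a
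manifold in \eqref{eq:list}, with one of its orientations. By Wall's theorem \cite{Wall},
the two become diffeomorphic after adding further copies of $S^2\times S^2$. The list
is closed under this operation.

\smallskip\noindent
(ii) We perform the knot surgery equivariantly, an idea which goes back to Finashin,
Kreck and Viro \cite{FKV} and Finashin \cite{Fi}. The map
\[
(T^2\times T^2)/\pm1\longrightarrow(T^2/\pm1)\times(T^2/\pm1)=S^2\times S^2
\]
is a double covering branched along four horizontal and four vertical spheres.
Smoothing the sixteen nodes gives a connected surface $B$ with $M(B)=E(2)$. Let
$\alpha\subset T^2$ be a linear circle which misses the points of order at most $2$,
and let $\beta\subset T^2$ be a linear circle through two of these points. The torus
$\alpha\times\beta$ descends to a torus $T\subset E(2)$. After a linear change of
coordinates on $T^4$, it is a regular fiber of an elliptic fibration of the Kummer
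surface.

The torus $T$ has an invariant neighborhood $S^1\times V$, where $S^1=\alpha$ and $V$ is
a solid torus with core $\beta$. The covering involution acts trivially on $S^1$, and
it acts on $V$ with quotient a $3$-ball, branched along two arcs. A strong inversion of
$J$ acts on the exterior of $J$, also with quotient a $3$-ball branched along two arcs.
On the boundary tori both involutions act as $-1$, so every isotopy class of gluing
maps contains an equivariant one. We can therefore replace $V$ equivariantly by the
exterior of $J$, gluing the longitude of $J$ to the meridian of $V$. The result is
$E(2)_J$.

In the quotient, $S^1\times D^3$ is removed and glued back by a map of the form
$\mathrm{id}\times\varphi$. Since $\varphi$ extends over $D^3$, the quotient is still
$S^2\times S^2$. Two annuli have been removed from $B$ and replaced by two others. The
removed annuli lie in two of the four horizontal spheres, so their complement in $B$ is
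connected. Hence the new branch surface is connected, and Theorem \ref{main1} (i)
applies.

By Fintushel and Stern \cite{FS}, the manifold $E(2)_J$ is homeomorphic to $K3$, and its
Seiberg--Witten invariant is given by the Alexander polynomial of $J$. It has no
symplectic structure when this polynomial is not monic. Twist knots are strongly
invertible, and their Alexander polynomials have arbitrarily large leading
coefficients. This proves the last assertion.
\end{proof}

\end{document}
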